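\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Unfolding Orthogonal Polyhedra with Refinement\\ Linear in the Genus:
The Graft-Unfolding Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that orthogonal polyhedra of every genus unfold without overlap,
with a grid refinement that depends only on the genus. For genus $g$, all cuts
lie in the coordinate planes through the vertices and in $O(g+1)$ further
planes between consecutive ones. In particular, constant refinement suffices
for all orthogonal polyhedra homeomorphic to a sphere. The best earlier
general result needed refinement linear in the number of vertices, and
applied only to $g\le 2$.
\end{abstract}

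\section{Introduction}

To \emph{unfold} a polyhedron is to cut its surface so that it lies flat in
one piece, with no overlap except along the boundary. Whether all nonconvex
polyhedra can be unfolded is a long-standing question~\cite{DO07}. Most of
the progress concerns \emph{orthogonal} polyhedra, whose edges are parallel to
the coordinate axes. Even for these, the known general algorithms slice
the surface more and more finely as the number of vertices grows, and none of
them handles genus three. This paper removes both limitations.

\paragraph{Grid refinement.}
Cutting only along edges is not enough for orthogonal
polyhedra~\cite{BDD98}. One therefore permits cuts in the \emph{grid planes},
the axis-perpendicular planes through the vertices. An unfolding has
\emph{refinement} $k$ if it uses, in addition, at most $k$ parallel planes
between any two consecutive grid planes~\cite{DDF14,DDF13}.

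For genus zero and $n$ vertices, the epsilon-unfolding algorithm of Damian,
Flatland and O'Rourke~\cite{DFO07} has exponential refinement. The
delta-unfolding algorithm of Damian, Demaine and Flatland~\cite{DDF14} lowered
this to $O(n^2)$, and its authors conjectured that a constant is enough. Chang
and Yen~\cite{CY15} reached $O(n)$. Damian, Demaine, Flatland and
O'Rourke~\cite{DDFO17} extended the linear bound to genus one and two, and
left open whether all orthogonal polyhedra of higher genus can be unfolded
at all.

Constant refinement has been obtained for special classes, among them
orthostacks~\cite{BDD98}, Manhattan towers~\cite{DFO08},
orthogrids~\cite{DDF13}, polycube trees~\cite{DF18}, and polycubes with
orthogonally convex layers~\cite{DM24}. Results for arbitrary genus are
likewise confined to special classes; see~\cite{HCY17}.

\paragraph{Our results.}
The surface of a polyhedron is always assumed to be a connected $2$-manifold.

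\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every orthogonal polyhedron of
genus $g$ has an unfolding with refinement at most $C(g+1)$.
\end{theorem}

This proves the conjecture of~\cite{DDF14} for genus zero, the setting of that
paper, and for every other fixed genus. The added planes are placed close to
the grid planes. When all grid spacings are equal, as in the unit grid of a
polycube, equally spaced planes also work. If equal spacing is demanded on an
arbitrary grid, we still extend the linear bound to every genus.

\begin{theorem}\label{thm:equal}
Every orthogonal polyhedron with $n$ vertices, of any genus, has an unfolding
with refinement $O(n)$ in which the added planes are equally spaced between
consecutive grid planes.
\end{theorem}

Our main new tool is the \emph{graft}, which cuts the unfolding path at one
place and inserts a detour through an unvisited part of the surface, without
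retracing the existing path. We show that a graft is always available. Handles
are dealt with beforehand, by routing $O(g+1)$ paths through an acyclic network.

Several ingredients are borrowed. Winding a path around the bands and hanging
the remaining faces from it is the method of~\cite{DFO07}. Strands that travel
in pairs, and the pattern that stitches them together in
Section~\ref{sec:stitch}, come from~\cite{CY15} (see also the account
in~\cite{DDFO17}). Our level graph is a contracted form of the rim graph
of~\cite{DDFO17}. Reorienting the path at a vertex, at the price of a tiny
backward step, appears in~\cite{DDF13}. We also use the viewpoint of train
tracks~\cite{PH92}, the idea behind $st$-orientations~\cite{LEC67}, and the
classical merging of closed trails by local switches~\cite{Kot68}.

Section~\ref{sec:overview} recalls the earlier approach, and
Section~\ref{sec:spirals} adapts it to a larger family of paths.
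Section~\ref{sec:graft} introduces grafts and settles genus zero.
Section~\ref{sec:genus} treats arbitrary genus.

\section{Overview of Spiral Unfolding}
\label{sec:overview}

Let $P$ be an orthogonal polyhedron of genus $g$, with the $z$-axis vertical.
The grid planes divide its surface into rectangular \emph{cells}, which meet in
\emph{grid edges} and \emph{grid vertices}. An \emph{$x$-cell} is a cell
perpendicular to the $x$-axis, and similarly for $y$ and $z$. Left and right on
the surface are always as seen from outside $P$. In the plane of the unfolding
we use compass directions.

Between consecutive $y$-perpendicular grid planes, the $x$- and $z$-cells form
cylinders called \emph{bands}, each bounded by two \emph{rims}. A
\emph{column} is a maximal vertical stack of $y$-cells. Its bottom edge borders
a $z$-cell, and we say that the column \emph{stands on} the band of that cell.

The algorithms of~\cite{DFO07,DDF14,CY15,DDFO17} construct a simple path that
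circles every band and moves between bands along columns. Flattened, the path
heads only east, north and south, so the rest of the surface can be attached
above and below it. The refinement is proportional to the number of times the
path passes through a cell. That number grows with $n$ because the detours into
different branches of $P$ are retraced, or are all carried back to a root
before being joined. We will join each detour to the path where it begins. For
this the path must be allowed to pass on either side of certain vertices.

\section{Spirals Along the Grid Edges}
\label{sec:spirals}

\subsection{Contours and Levels}

A \emph{seam} is a connected component of the intersection of the surface with
a vertical grid line. It is a segment or a point, and every grid vertex lies on
exactly one seam. A \emph{lintel} is an $x$-parallel grid edge that is the top
edge of a column, or that lies between two $z$-cells (the top of a column of
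height zero). Let $G$ be the union of all seams and lintels.

Cutting along $G$ splits the surface into annuli, each consisting of a band and
the columns that stand on it. The two boundary curves of this annulus are the
\emph{contours} of the band. A contour follows a rim, except that it goes up,
across and down each column standing there. In every band we fix one
$y$-parallel grid edge, its \emph{rung}, which joins the two contours.

A \emph{level} is a connected component of $G$. It lies in a $y$-perpendicular
plane. Around a seam, consecutive pieces of contour are the two sides of a
lintel. Hence any two contours of one level are connected by a sequence of
contours in which consecutive members face each other across a lintel.

The \emph{level graph} has a vertex for each level and, for each band, an edge
joining the levels of its two contours. It is connected. Cutting the surface
along the middle circles of the bands outside a spanning tree leaves it
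connected, so
\begin{equation}\label{eq:rank}
 \#\text{bands}-\#\text{levels}+1\le g .
\end{equation}

We also need a place to start. Among the points of $P$ with least $y$, take one
with least $x$. Only one of the four quadrants around its vertical line meets
the interior of $P$ nearby. Its seam is therefore a convex edge of $P$ with a
single incident lintel $e_0$. Call this seam the \emph{pole}. Both sides of
$e_0$ lie on the same contour of a band $b_0$.

\subsection{Nodes and Chords}
\label{sec:nodes}

Since the surface is a manifold, the edges and cells at a grid vertex form a
single cycle, in which each of the six axis directions occurs at most once.
Direct each seam upward, and let $v$ be a grid vertex in its interior. Let $p$
and $q$ be the numbers of $z$-cells at $v$ on the left and on the right of the
seam. There are $p+1$ horizontal edges on the left and $q+1$ on the right, so
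\[ p+q\le 2 . \]
On each side these edges are alternately $x$- and $y$-parallel. Thus the cells
on the left of the seam switch between $x$-cells and $y$-cells at $v$ exactly
when $p=1$. One lintel ends at $v$ from the left if $p=2$, or if $p=1$ and the
left cell below $v$ is a $y$-cell. Otherwise none does. The right side is
symmetric.

The end of a lintel is called a \emph{prong}. At each interior vertex that has
$p+q=2$ and has a prong, declare one prong \emph{free} (the left one, if there
are two). All other prongs are \emph{fixed}.

Next we subdivide the seams. Consider a fixed prong at an interior vertex $v$.
Either $p+q=1$, or it is the second of two prongs at $v$. In the latter case
$p=q=1$, with two $y$-cells below $v$ and two $x$-cells above. So one of the
following applies.
\begin{enumerate}[(I)]
\item Both cells along the seam above $v$ are $x$-cells. The middle third of
the grid edge above $v$ is then called a \emph{link}.
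\item We have $p+q=1$, and the side opposite the prong has $y$-cells above and
below $v$. We then regard the prong as attached to the seam slightly below $v$,
and a short segment between that point and $v$ is called a \emph{link}.
\end{enumerate}
Lintels and links are \emph{channels}. The ends of links count as fixed prongs.
The pieces that remain of the seams when the links are removed are
\emph{nodes}. Each level is now a graph of nodes and channels embedded in the
surface.

\emph{Every node has one, two or three fixed prongs.} Indeed, at the top of a
node we find either a link and the prong that caused it, or the top vertex of
the seam. That vertex has two to four consecutive horizontal edges. One or two
of them are $x$-parallel, and these are lintels. At the bottom of a node we
find either a link or the bottom vertex of the seam. A lintel at that vertex
must lie between two of its at most three $z$-cells, so there is at most one.
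Finally, a one-point seam has exactly two prongs.

A \emph{sector} is the piece of contour between two consecutive prongs of a
node. The fixed prongs divide the cyclic sequence of sectors into at most three
intervals, the \emph{flanks} of the node. A \emph{chord} is a nonempty interval
of consecutive sectors in one flank. It \emph{covers} those sectors, and it is
\emph{short} if it covers only one.

We draw a chord as a curve joining the prongs at its two ends. It follows the
contours along its sectors. Each prong in its interior is free, and the chord
avoids that prong by going around its vertex \emph{on the opposite side of the
seam}, and then returning to its own side.

\subsection{Spirals}

A \emph{spiral} is a simple path in a thin neighborhood of $G$ and the rungs,
with both ends in $e_0$, made of pieces of three kinds:
\begin{enumerate}[(i)]
\item runs from one end of a channel to the other;
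\item chords, where any two chords of a node are nested or disjoint as
intervals, and repetitions are allowed;
\item \emph{band crossings}, which follow a sector as far as a rung, then the
rung, and then the sector at its other end, keeping the same direction around
the band.
\end{enumerate}
A portion of a spiral is a \emph{strand}. Over a sector, \emph{inner} means
nearer to the band and \emph{outer} means nearer to the seam. Longer chords are
outer to shorter ones, and band crossings are inner to all chords. Reading
across a prong, we meet first the strands that enter one adjacent sector, from
innermost to outermost, and then those that enter the other, from outermost to
innermost.

Our way of drawing chords creates no crossings. The chords that avoid a free
prong are the outermost ones on their side, so they can go around its vertex
together, between the vertex and the strands of the other side. No vertex has
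two free prongs.

The \emph{congestion} of a spiral is the largest number of times it visits a
grid vertex or follows a grid edge. At each visit to a vertex, it arrives along
a grid edge, \emph{sweeps} through $j\ge1$ cells around the vertex, and leaves
along a grid edge. When these cells are laid flat, the path turns by
$(j-2)\cdot90^\circ$ toward the side on which the vertex lies. Laying out all
its grid edges in this way gives a planar chain, the \emph{skeleton}.

A sweep of four cells occurs when two columns stand side by side on a band. The
contour descends the seam between them, circles its flat bottom vertex, and
climbs the other side. We call this part of the contour, from the top $v$ of
the shorter column back to $v$, a \emph{spur}.

\begin{lemma}\label{lem:skeleton}
The skeleton of a spiral can be placed so that every edge points east, north or
south. Every sweep has at most three cells, except at the bottom of a spur. At
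the top of a spur, at least one of its two arms turns into a lintel by sweeping
a single cell.
\end{lemma}

\begin{proof}
Flatten an annulus so that a given contour progresses eastward. Give each edge
of the contour \emph{slope} $0$, $+1$ or $-1$ according as it points east, north
or south. Reversing the contour and rotating the picture by $180^\circ$
preserves slopes, so the slope belongs to a side of an edge of $G$, regardless
of direction. Both sides of a lintel have slope $0$. A side of a seam has slope
$0$ along an $x$-cell. Along a $y$-cell it has slope $-1$ on the left and $+1$
on the right. A band crossing gives its rung slope $\pm1$ in the same flattened
annulus.

It suffices to check that the spiral always turns left by $90^\circ$ times the
increase in slope. This property is unaffected by reversal or by reflection. It
holds along contours and in band crossings by definition. Changing sides within
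a lintel, or a link of type~(I), involves no turn, and both slopes are $0$. Two
situations remain, which we traverse upward with the prong on the left.

A chord avoiding a free prong passes to the right of the vertex. It sweeps
$2+q\le3$ cells and turns left by $q\cdot90^\circ$. If $(p,q)=(2,0)$, the slope
on the left is the same above and below. If $(p,q)=(1,1)$, it rises from $-1$
to $0$. Both agree with the turn.

At a link of type~(II), two transitions do not follow a contour. One goes from
the prong through the three $y$-cells at $v$ to the right side above $v$. It
turns left, and the slope goes from $0$ to $+1$. The other goes from the right
side below $v$ through the three cells on the left. It turns right, and the
slope goes from $+1$ to $0$.

These transitions sweep at most three cells. Entering or leaving a rung sweeps
at most two. A contour sweeps at most two band cells and two column cells at a
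vertex, and all four only at the bottom of a spur.

Finally, both cells below the top $v$ of a spur are $y$-cells. If just one
column ends at $v$, then $p+q=1$ and its lintel has a fixed prong. If both end
there, at least one of the two prongs is fixed. No chord avoids a fixed prong,
so the arm on that side enters the lintel.
\end{proof}

\subsection{Completing the Unfolding}

A band is \emph{wound} if the spiral crosses it, all its crossings run side by
side, and every sector of both its contours carries a short chord. Following
the innermost strand away from the rung then gives one complete circuit of a
contour, from the rung back to the rung.

\begin{lemma}\label{lem:complete}
If a spiral of congestion $w$ winds every band, then $P$ has an unfolding with
refinement $12w$.
\end{lemma}

\begin{proof}
Let $5\eps$ be the least distance between parallel grid planes, and let $N=3w$.
Add planes at distances $i\eps/N$, for $1\le i\le2N$, on both sides of each
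grid plane. Call the resulting rectangles on the surface \emph{pixels}. We glue
the pixels into a tree and cut all other pixel boundaries.

\emph{Tiles.} A \emph{tile} is either the $\eps\times\eps$ square at a corner
of a cell, or the \emph{corridor} of a rung or of a grid edge of $G$. The
corridor is the rectangle of width $2\eps$ centered on the edge and stopping
$\eps$ short of both ends. Removing the tiles leaves one polygon from each
annulus, the \emph{body} of the band. Since all bands are wound, the spiral
meets every tile. We draw it inside the tiles so that, at each visit to a
vertex, it uses only the squares of the cells it sweeps. Any change of side is
made inside a corridor.

Each tile contains at most $w$ strands, and we turn them into disjoint paths of
pixels. Let the strands pass between two tiles in the middle third of their
common side of length $\eps$. In a tile, cut the boundary at a corner. The ends
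of the strands then define nested or disjoint intervals. Give an interval
height $1$ if it contains no other, and otherwise one more than the largest
height inside it. Route a strand of height $d\le w$ straight inward to the
$d$th concentric ring of pixels, along this ring, and straight out. All ends
are at least $w$ pixels from the corners, so these paths are disjoint.

Glue consecutive pixels of the spiral. Attach the unused pixels of each tile to
its strands by a forest within the tile. Keep each body whole, and glue it
along one pixel edge to the long side of a corridor on the innermost circuit
described above. The pixel there is attached to that circuit, because the
circuit separates it from the other strands in the corridor. The surface is now
one piece.

\emph{The tiles cause no overlap.} Each visit to a tile carries a part of that
tile into a planar copy of it. The copy of a corridor lies along the
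corresponding edge of the skeleton. The copy of a square is one of the four
$\eps$-squares at the corresponding vertex. Skeleton edges have length at least
$5\eps$. By Lemma~\ref{lem:skeleton}, the plane is thus divided into vertical
strips of two alternating kinds. A strip of the first kind contains the
corridor of one eastward edge. A strip of the second kind has width $2\eps$ and
contains the copies along one maximal vertical stretch of the skeleton,
possibly a single vertex.

If a vertical stretch never reverses, its copies have disjoint interiors,
because no sweep exceeds three cells. Reversals occur only at spurs. One arm of
a spur adjoins an eastward edge, so that arm is the very beginning or the very
end of the stretch. Deleting one such arm of each spur leaves a stretch with no
reversal. The two arms of a spur are flattened by the same isometry, since they
enclose only flat vertices. Hence whenever they share a planar copy, they
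occupy disjoint parts of the same tile. At the top of the spur, one arm sweeps
one cell and the other sweeps at most three, starting from the same edge. The
two sweeps either use different planar squares, or share only their first
square, which is again the same tile in the same position.

\emph{The bodies cause no overlap.} A body is placed against its circuit
exactly as in the flattened annulus. It lies in the vertical strip that extends
from $\eps$ east of the start of the circuit to $\eps$ west of its end. These
strips are disjoint for different bodies. All tile copies in the strip belong
to the circuit, so they are within $L_\infty$-distance $\eps$ of the flattened
contour. The interior of the body is farther than $\eps$ from it.
\end{proof}

If all grid spacings equal $5\eps$, the planes used here are among $5N-1$
equally spaced ones, as claimed in the introduction.

\section{Graft-Unfolding}
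\label{sec:graft}

It remains to find a spiral of small congestion that winds every band. Call a
level \emph{active} if the spiral meets it. We maintain a spiral with three
properties, and call such a spiral \emph{good}:
\begin{enumerate}[(i)]
\item $b_0$ is wound;
\item every band is wound or is not crossed at all;
\item contracting the wound bands turns the level graph into a tree.
\end{enumerate}
The active levels and wound bands form a connected subgraph of the level graph.
By~(iii), an unwound band at an active level always leads to an inactive level.

\subsection{Coils and Detours}
\label{sec:detour}

A \emph{coil} on a band starts at the middle of one side of a lintel. It makes
between ten and eleven circuits of the contour there, each nearer to the band
than the last. It then crosses the band and makes between ten and eleven
circuits of the other contour, each farther from the band, ending at the middle
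of a side of a lintel. It uses only short chords. Its first and last circuits
are \emph{exposed}.

The two end positions can be chosen freely, and so can the \emph{hand} of the
coil. A left-handed coil has the band on its left before the rung, and hence on
its right afterward. A right-handed coil is the opposite. A path that ends one
coil and changes sides in the lintel can continue with a coil of the same hand.

Suppose that two adjacent strands run along a contour of an unwound band in an
active level, with no strand between them and the band. We extend them by a
\emph{detour}, as follows. Lead them side by side through a coil on that band,
into an inactive level, and end the coil at any lintel $e$.
\begin{itemize}
\item If the other side of $e$ is on a different contour, both strands change
sides and we repeat with the band of that contour. This band is unwound, and
by~(iii) it leads to another inactive level.
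\item If both sides of $e$ are on the same contour, stop the outer strand at
$e$ and continue the inner one to the other side of $e$. A contour traverses
the two sides in opposite directions, so the strands meet head-on. Join them.
\end{itemize}
The process ends, because each step enters a new level. It winds every band
that it crosses, and it preserves~(iii).

\subsection{Grafts}

Call a sector \emph{bare} if it carries no short chord. A bare sector belongs
to an unwound band. A \emph{graft} replaces one chord, joining prongs $a$ and
$a'$, by two chords that join $a$ and $a'$ to a prong $h$ at an end of a bare
sector $s$. The two loose ends leave through $h$ along the contour of $s$, and
are joined by a detour. There are four kinds.
\begin{enumerate}[(a)]
\item \emph{A bare sector $s$ is covered by a chord.} Let $I$ be the innermost
such chord. It is not short, so some end $h$ of $s$ is interior to $I$. Split
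$I$ at $h$.
\item \emph{An uncovered sector $s$ of an unwound band is adjacent, within its
flank, to a covered sector.} Let $I$ be the outermost chord over the latter.
Replace $I$ by $I\cup s$ and $s$. Here $h$ is the end of $s$ away from $I$.
\item \emph{An uncovered flank meets, at the prong $h$, a completely covered
flank that has at least two outermost chords.} Let $I$ and $J$ be the first two
of these, counted from $h$. Replace $J$ by $I\cup J$ and a further copy of $I$.
\item \emph{The node has three flanks $F_1,F_2,F_3$, where $F_1$ is spanned by
one chord and $F_2$ is uncovered.} Replace the outermost chord over $F_1$ by
chords spanning $F_2$ and $F_3$. Here $h$ is the prong between $F_2$ and $F_3$.
\end{enumerate}
In (c) and (d), $s$ is the sector of the uncovered flank next to $h$.

In~(a), no chord inner to $I$ covers $s$, so none has $h$ in its interior. In
(b)--(d), the removed chord is outermost, and the new chords are placed outside
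all remaining ones. In every case, therefore, the chords stay nested or
disjoint, and the two cut ends keep their positions at $a$ and $a'$. All other
connections are unchanged. No old chord leaves $h$ over $s$, so the two new
strands at $h$ are adjacent and are the nearest to the band of $s$. The detour
can thus be added, and the result is again a single simple path.

We must check that wound bands stay wound. Each graft of kind (c) or (d) winds
the band of a sector next to a fixed prong, so
\begin{equation}\label{eq:six}
 \text{at most six grafts of kinds (c) and (d) occur at any node.}
\end{equation}
When a band is first wound, each of its sectors receives at least eight short
chords. Only~(d) lowers the number of chords covering a sector, and only by
one. Hence at least two chords always cover the sector. Its innermost chord is
short and is never outermost, so it is never removed.

\begin{lemma}\label{lem:graft}
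If a good spiral leaves some band unwound, then a graft is possible.
\end{lemma}

\begin{proof}
Suppose not. Since (a) fails, bare sectors are uncovered. Since (b) fails, each
flank is entirely bare or has no bare sector. Consider a node with flanks of
both kinds. It has at most three flanks, so any two are adjacent. Since (c)
fails, each flank that is not bare is spanned by a single chord. Since (d)
fails, the node has exactly two flanks.

The level graph is connected, so some level has contours of both a wound and an
unwound band. Some lintel therefore has a wound band on one side and an unwound
band on the other. This lintel carries strands. Follow the one nearest to the
unwound side, in either direction. Let $s$ be the sector into which that side
continues at the next node.

If $s$ is not bare, the strand takes the innermost short chord of $s$. It
enters the next channel still nearest to the same unwound band.

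If $s$ is bare, the strand enters the other sector at this prong. That sector
is covered or belongs to a wound band, so it is not bare. The node then has
exactly two flanks, one bare and one spanned by a chord. Being nearest to $s$,
our strand takes the outermost chord, which spans the second flank. It enters
the next channel nearest to the side that continues the bare flank, and that
side belongs to an unwound band.

In both cases the strand enters another channel, nearest to an unwound side. So
it can be followed forever, and it never enters $e_0$, whose sides are both
wound. This is impossible for a finite path with both ends in $e_0$.
\end{proof}

\subsection{The Algorithm and Its Refinement Analysis}

The \emph{graft-unfolding} algorithm starts from a good spiral, performs grafts
in any order until all bands are wound, and applies Lemma~\ref{lem:complete}.

\begin{lemma}\label{lem:extend}
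Suppose that a good spiral has congestion $w$ and has at least eight short
chords on each sector of each wound band. Then some spiral of congestion $O(w)$
winds every band.
\end{lemma}

\begin{proof}
Each graft winds a new band, so by Lemma~\ref{lem:graft} the algorithm ends
with all bands wound. Each band receives at most one coil from the detours,
traversed by two strands. The detours therefore add $O(1)$ strands to each
channel, sector and rung.

Now count the chords that the replacements add over a fixed sector. Kind~(a)
adds none. Kind~(b) adds two when the sector plays the role of $s$, which
happens at most once, and otherwise adds none. Kinds (c) and (d) add at most
twelve in total, by~\eqref{eq:six}. Every strand along a seam belongs to a link
or runs over a sector on one of its two sides. Thus every grid edge is followed
$O(w)$ times. A grid vertex has at most six edges, so it is visited $O(w)$
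times.
\end{proof}

For $g=0$, the level graph is a tree by~\eqref{eq:rank}. Start two strands side
by side in $e_0$, heading away from the pole, and join them by a detour through
$b_0$. This is a good spiral of constant congestion. Lemmas~\ref{lem:extend}
and~\ref{lem:complete} now prove Theorem~\ref{thm:main} for genus zero.

\section{Graft-Unfolding Orthogonal Polyhedra of Arbitrary Genus}
\label{sec:genus}

For $g>0$, only the starting spiral changes. It must cross all bands that lie
on cycles of the level graph, with congestion $O(g+1)$.

\subsection{An Acyclic Network}

A \emph{gate} is a short curve that moves along a lintel while passing from one
side to the other. We use gates to connect coils into a directed
\emph{network}, drawn without crossings. Its \emph{source} is the start of a
coil on $b_0$ that leaves $e_0$ heading away from the pole. Its branches split
and merge tangentially. A \emph{sink} is a point on a gate at which two
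branches meet head-on.

\begin{lemma}\label{lem:network}
There is an acyclic network with exactly one coil on each band, each coil
directed from one end to the other, in which every branch lies on a directed
path from the source to a sink.
\end{lemma}

\begin{proof}
We add chains of coils, called \emph{ears}, one at a time. Each $x$-parallel
edge of a $z$-cell is the top or bottom of a column, possibly of height zero.
The $z$-cells and columns therefore form cycles, which we call \emph{rings}. A
ring passes through a band from one contour to the other, and then crosses a
lintel. It crosses each of its lintels once.

Call a band \emph{old} if it already has a coil. If some bands are old and some
are not, some lintel separates an old band from a new one. Follow its ring into
the new band. For the first ear, follow instead the ring of $e_0$ into $b_0$.
Keep a list $b_1,\dots,b_r$ of distinct new bands, each with an entry position
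on one contour and an exit position on the other. Whenever the ring reaches a
band, proceed as follows.
\begin{itemize}
\item If the band is new and not on the list, append it.
\item If it is $b_i$, reached at its entry contour, delete
$b_{i+1},\dots,b_r$. Keep the entry position of $b_i$, and move its exit
position to where the ring now leaves it.
\item If it is $b_i$, reached at its exit contour, or if it is old, stop.
\end{itemize}
We stop before crossing the initial lintel again. Indeed, the ring must first
enter the old band behind that lintel or, for the first ear, the exit contour
of $b_0$. So the lintels used are distinct. None of them has an earlier gate,
since each borders a new band.

Put coils of one hand on $b_1,\dots,b_r$, between their entry and exit
positions, and connect consecutive coils by gates. Connect each end of this ear
by a gate to the exposed circuit across its lintel. The only exception is the
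start of the first ear, which is the source. Call an end a \emph{split} if one
can turn into the ear while following the direction of the coil met there, and
a \emph{merge} otherwise. Changing the hand of the ear reverses the direction
of its gates along their lintels. This exchanges split and merge at each end
that lies on an old coil.

Suppose that the ear stops at the exit contour of its own band $b_i$. Choose
the hand so that the ear starts with a split, or leaves the source correctly,
and direct it forward. If it is left-handed, it arrives with $b_i$ on its left,
whereas the coil of $b_i$ has that band on its right there. The right-handed
case is symmetric. So the last end is also a split, and we put a sink on the
last gate.

Suppose that the ear stops at an old band. If its ends are of the same type,
make both splits, direct the ear forward, and put a sink on the last gate.
Otherwise we may choose which end is the split. The old network is acyclic, so
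for one of the two choices it has no directed path from the merge to the split.
Make that choice, and direct the ear from the split to the merge.

In each case the network stays acyclic, and every new branch lies on a path
from the source to a sink.
\end{proof}

The coils direct the edges of the level graph. Let $K_0$ be the level of the
pole, and let $d(K)$ be the number of bands entering a level $K$. Then
$d(K)\ge1$ for $K\ne K_0$, and~\eqref{eq:rank} gives
\[ d(K_0)+\sum_{K\ne K_0}\bigl(d(K)-1\bigr)\le g . \]
Call a band \emph{special} if it is $b_0$, enters $K_0$, or enters a level with
$d(K)\ge2$. There are at most $2g+1$ special bands.

\subsection{The Starting Spiral}
\label{sec:stitch}

\begin{lemma}\label{lem:start}
Let $B$ be a set of bands containing all special bands. There is a good spiral
of congestion $O(|B|)$ that winds every band of $B$. It uses only short chords,
at least eight on each sector of each wound band.
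\end{lemma}

\begin{proof}
For each band of $B$, choose a directed path from the source through its rung
to a sink, and a second path from the source to the other side of that sink.
Replace every branch by as many parallel strands as there are chosen paths
through it. At splits, merges and sinks, connect the strands in order, without
crossings. The network is acyclic, so every strand leads back to the source and
forward to a sink. We obtain at most $|B|$ disjoint arcs, each made of two
directed paths from the source to a sink. Together they cross all bands of $B$.

Keep a minimal subfamily $A_1,\dots,A_m$ that crosses all of $B$. Each $A_i$
has a \emph{private} band, crossed by no other $A_j$. Replace $A_i$ by two
parallel copies, the $i$th \emph{pair}.

\emph{Each pair has a second state, which matches its four ends differently.}
Trace the strands from the source to the rung of the private band. Let the
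outermost one make one more circuit before crossing. It becomes the innermost,
so the strands on the rung are shifted cyclically by one place. Since the
network is acyclic, $A_i$ crosses this rung once or twice. If once, the shift
exchanges the two strands. If twice, there are four strands. The parts beyond
the rung are parallel arcs on an orientable surface, so they join the first
strand to the fourth and the second to the third. After the shift they join the
first incoming strand to the second, and the third to the fourth. In both cases
we again have two paths, with a different matching of the ends.

Extend all $4m$ ends back along $e_0$ to the pole, and number them in order
across $e_0$. For $1\le j<2m$, join end $j$ to end $4m-j$ by a short chord
around the pole. These chords are nested. Ends $2m$ and $4m$ remain free, so we
have one path and possibly some closed curves. Ends $2t-1$ and $2t$ belong to
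the same pair, and the new chords connect these groups of two in the order
$t=2m,\,1,\,2m-1,\,2,\dots$, which includes all of them.

Consequently, if there is more than one component, the two paths of some pair
lie in different components. At least one of these is closed, so changing the
state of that pair merges them. Repeating this leaves a single path. It is a
spiral of congestion $O(m)$.

A strand that crosses a band follows its whole coil, except possibly the
exposed circuits. So every crossed band is wound, with at least eight short
chords on each sector. It remains to verify property~(iii). An uncrossed band
is not special, so it is the only band entering some level $K\ne K_0$. Every
directed path from the source to $K$ crosses it, and hence $K$ is inactive.
There are thus no more uncrossed bands than inactive levels. Contracting the
wound bands leaves a connected graph with more vertices than edges, which is a
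tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:start} to the set of special bands, and then
Lemmas~\ref{lem:extend} and~\ref{lem:complete}.
\end{proof}

\subsection{Equally Spaced Planes}

If the starting spiral already crosses all bands, no grafts are needed, and
the usual completion~\cite{DFO07} can replace Lemma~\ref{lem:complete}.

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
At most six cells meet at a vertex, so its curvature is at least $-\pi$. The
Gauss--Bonnet formula gives $g\le1+n/4$. If a level has only one contour, no
band continues beyond the corresponding rim, and the corners of that rim are
vertices of $P$. So there are at most $n$ such levels. Let $B$ consist of their
bands and the special bands, and take the spiral of Lemma~\ref{lem:start}. Its
congestion is $O(n)$. It winds every band, since otherwise the tree
in~(iii) would have an inactive leaf, which is a level with one contour.

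This spiral only follows contours, crosses rungs, and changes sides in lintels.
Move its circuits off the columns and into the bands, parallel to the rims.
Replace each change of side by a vertical segment across the column beneath the
lintel. The order of the strands is unchanged, so the path stays simple. In
each cell the strands form $O(1)$ parallel bundles of size $O(n)$. Such a
bundle can be turned, or displaced in the $y$-direction without moving
backward, within $O(n)$ rows and columns of pixels. Hence the path can be drawn
as a path of pixels when every cell is divided equally into
$O(n)\times O(n)$ parts.

Partition the pixels into \emph{files}: the $y$-parallel rows of the $x$-cells,
and the cycles, one pixel wide, that run around the rings. The path circles
every band, so it meets every file. When flattened, it steps east whenever it
changes file, and it moves north or south within a file. Each visit to a file
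therefore has its own vertical strip of the plane. Attach each maximal run of
unused pixels in a file to a path pixel at one of its ends. The run lands in
the strip of that visit, directly above or below the path, and at most one run
lands on each side. Nothing overlaps.
\end{proof}

\section{Conclusion}

Every orthogonal polyhedron has an unfolding, and for each fixed genus the
refinement can be bounded independently of the number of vertices. We have not
tried to optimize the constant.

Two questions remain. The first is whether one constant serves for all genera,
which is the strongest reading of the conjecture in~\cite{DDF14}. In our
construction the dependence on $g$ comes only from the starting spiral, whose
strands are all stitched together at one edge. The second is whether
Theorem~\ref{thm:main} holds with equally spaced planes on every grid. A chord
that avoids a free prong may step slightly westward in the unfolding, and we
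use thin tiles to keep that step harmless.

\end{document}
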